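\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath}
\usepackage{latexsym}

\title{Projection constants and the distance to the cube\\ in the case of unconditional convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\proofbox}{\mbox{ $\Box$}\\}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{theo}[lemma]{THEOREM}
\newtheorem{coro}[lemma]{COROLLARY}
\newtheorem{prob}[lemma]{PROBLEM}
\newtheorem{prop}[lemma]{PROPOSITION}

\begin{document}

\maketitle

\begin{abstract}
An $n$-dimensional normed space with a $1$-unconditional basis and projection constant $\lambda$ is known to be at Banach-Mazur distance between $\lambda$ and $2\lambda^2$ from $\ell_\infty^n$. We show that neither bound has the order of the worst case: the distance can be at least $\lambda^{12/11}/21$ for arbitrarily large $\lambda$, and it is always at most $\lambda^{3/2+o(1)}$. The upper bound extends to norms invariant under $n$ independent linear reflections.
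\end{abstract}

\noindent{\it MSC} 46B07, 52A21

\section{Introduction}

The projection constant and the Banach-Mazur distance are two classical ways to measure how far an origin symmetric convex body is from a cube (see Tomczak-Jaegermann \cite{Tom89}). Let $E$ be an $n$-dimensional real normed space. Its projection constant $\lambda(E)$ is the least $\lambda$ such that every normed space containing $E$ isometrically admits a projection onto $E$ of norm at most $\lambda$. The Banach-Mazur distance $d(E,F)$ is the minimum of $\|T\|\cdot\|T^{-1}\|$ over all isomorphisms $T:E\to F$. The Hahn-Banach theorem gives
\begin{equation}
\label{trivial}
\lambda(E)\leq d(E,\ell_\infty^n).
\end{equation}

The finite dimensional $P_\lambda$ problem asks whether, conversely, $d(E,\ell_\infty^n)$ is bounded by a function of $\lambda(E)$ alone. According to Nachbin \cite{Nac50}, Goodner \cite{Goo50} and Kelley \cite{Kel52}, we have $\lambda(E)=1$ only if the unit ball is a parallelotope, and Zippin \cite{Zip81} treated the case when $\lambda(E)$ is close to $1$. The strongest possible converse would be that \eqref{trivial} can be reversed up to an absolute constant. This fails for general spaces: $\lambda(E)\leq\sqrt{n}$ by Kadec, Snobar \cite{KaS71}, while Szarek \cite{Sza90} found spaces with $d(E,\ell_\infty^n)\geq c\sqrt{n}\log n$, and Tikhomirov \cite{Tik19} raised this to $n^{5/9}$ up to a logarithmic factor. These examples come from random polytopes, with no symmetry imposed besides the central one.

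In this paper, we consider the classical setting in which the $P_\lambda$ problem has a positive answer. We call $E=(\R^n,\|\cdot\|)$ unconditional if its unit ball is symmetric in each coordinate hyperplane. The following estimate goes back, with another constant, to Lindenstrauss, Pe{\l}czy\'nski \cite{LiP68} (see also Sch\"utt \cite{Sch78}).

\begin{theo}[Lindenstrauss, Pe{\l}czy\'nski]
\label{quadratic}
If $E$ is an $n$-dimensional unconditional space, then $d(E,\ell_\infty^n)\leq 2\lambda(E)^2$.
\end{theo}

The isomorphism in Theorem~\ref{quadratic} is diagonal, and $E=\ell_1^n$ shows that diagonal maps cannot give a smaller exponent. However, $d(\ell_1^n,\ell_\infty^n)$ and $\lambda(\ell_1^n)$ are both of order $\sqrt{n}$. This leaves the following question.

\begin{prob}
\label{linearproblem}
Is there an absolute constant $c$ such that $d(E,\ell_\infty^n)\leq c\,\lambda(E)$ for every $n$-dimensional unconditional space $E$? If not, is the exponent $2$ in Theorem~\ref{quadratic} optimal?
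\end{prob}

We know of no earlier result that excludes either possibility. Our main result answers the first question in the negative, and the failure is by a power of the projection constant.

\begin{theo}
\label{lower}
For every integer $q\geq 2$, there exists an unconditional space $E$ of dimension $n=q^{11q^5}$ such that
$$
\lambda(E)\leq q^{11}\mbox{ \ and \ }d(E,\ell_\infty^n)\geq \frac{q^{12}}{21}.
$$
\end{theo}

The projection constants of these spaces tend to infinity by Theorem~\ref{quadratic}. The answer to the second question is also negative.

\begin{theo}
\label{upper}
If $E$ is an $n$-dimensional unconditional space and $\lambda=\lambda(E)$, then
$$
d(E,\ell_\infty^n)\leq 384\,\lambda^{\frac32}\big(\log_2(8\lambda)\big)^2.
$$
\end{theo}

Thus the infimum of the exponents that can replace $2$ in Theorem~\ref{quadratic}, allowing a larger constant factor, lies in $[\frac{12}{11},\frac32]$. We do not determine its exact value.

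A linear reflection is a linear map of determinant $-1$ that fixes a hyperplane pointwise, and $n$ linear reflections of $\R^n$ are independent if their hyperplanes meet only in the origin. Barthe, Fradelizi \cite{BaF13} studied bodies with such symmetries as a generalization of unconditional bodies. We obtain a positive answer to the $P_\lambda$ problem for this larger class as well.

\begin{coro}
\label{reflections}
If the norm of $E=(\R^n,\|\cdot\|)$ is invariant under $n$ independent linear reflections and $\lambda=\lambda(E)$, then
$$
d(E,\ell_\infty^n)\leq c\,\lambda^{\frac32}\big(\log_2(8\lambda)\big)^2
$$
for an absolute constant $c$.
\end{coro}

Section~\ref{secfactor} restates both quantities in terms of factorizations through $\ell_1$. The space of Theorem~\ref{lower} is built from the lines of a grid in Section~\ref{secgrid}, and the theorem is proved in Section~\ref{seclower}. The point is that a factorization may average over all directions of the grid at each point, while a basis can use only a few. Section~\ref{secpartition} rounds a partition of unity to a partition, which yields Theorem~\ref{upper} in Section~\ref{secupper}. Corollary~\ref{reflections} is proved in Section~\ref{secreflections}.

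\section{Factorization through $\ell_1$}
\label{secfactor}

We regard vectors as functions on a finite set. We write $xy$ for the coordinatewise product, $|x|_p$ for the $\ell_p$ norm, and $\one_A$ for the indicator vector of a set $A$.

It is convenient to work with the dual $X=E^*$, which is unconditional together with $E$. A {\it $\Gamma$-factorization of length $N$} of $X=(\R^n,\|\cdot\|)$ consists of vectors $y_j,\varphi_j\in\R^n$, $j=1,\ldots,N$, such that $\|y_j\|\leq 1$ and
\begin{equation}
\label{factorization}
x=\sum_{j}\langle\varphi_j,x\rangle y_j\mbox{ \ and \ }
\sum_{j}|\langle\varphi_j,x\rangle|\leq\Gamma\|x\|\mbox{ \ for all $x\in\R^n$.}
\end{equation}
It is well known (see \cite{Tom89}) that $\lambda(E)$ is the infimum of $\|u\|\cdot\|v\|$ over all $N$ and all linear maps $u:E\to\ell_\infty^N$ and $v:\ell_\infty^N\to E$ such that $vu$ is the identity. Passing to adjoints, we see that
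\begin{itemize}
\item $\lambda(E)$ is the infimum of those $\Gamma$ for which $X$ has a $\Gamma$-factorization of some length;
\item $d(E,\ell_\infty^n)=d(X,\ell_1^n)$ is the least $\Gamma$ for which $X$ has a $\Gamma$-factorization of length $n$.
\end{itemize}

\begin{lemma}
\label{Khintchine}
Any $\Gamma$-factorization of an unconditional space $X$ satisfies
$$
\sum_j|\varphi_jx|_2\leq\sqrt{2}\,\Gamma\|x\|\mbox{ \ for all $x\in X$.}
$$
\end{lemma}
\proof Apply \eqref{factorization} to $\xi x$, where $\xi$ is a uniform random sign vector. We have $\|\xi x\|=\|x\|$, and $\mathbb{E}|\langle\varphi_j,\xi x\rangle|\geq|\varphi_jx|_2/\sqrt{2}$ by the sharp Khintchine inequality of Szarek \cite{Sza76}.
\proofbox

For comparison, we recall how Theorem~\ref{quadratic} follows. If the basis vectors have norm $1$, then $|y_j|_\infty\leq1$, and hence $\sum_j|\varphi_j|\geq\sum_j|y_j\varphi_j|\geq 1$ coordinatewise. Lemma~\ref{Khintchine} first gives $|x|_2\leq\sqrt2\,\Gamma\|x\|$, and then
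$$
\|x\|\leq|x|_1\leq\sum_j|y_j|_2\,|\varphi_jx|_2\leq2\Gamma^2\|x\|.
$$

\section{An unconditional body built from the lines of a grid}
\label{secgrid}

We fix an integer $q\geq2$, and set
$$
m=q^{11},\qquad D=q^5,\qquad \Omega=\{1,\ldots,m\}^D,\qquad n=|\Omega|=m^D\geq m^{32}.
$$
A {\it line} of direction $k$ is a set of $m$ points of $\Omega$ obtained by fixing every coordinate but the $k$th. A {\it layer} of direction $k$ is a set of $n/m$ points obtained by fixing the $k$th coordinate. In this section and the next, $P$ and $P'$ run over the lines, and $H$ runs over the $Dm$ layers. Each point lies on $D$ lines, and two different lines have at most one common point. In addition,
\begin{equation}
\label{notriangle}
\mbox{a point outside a line $P$ is collinear with at most one point of $P$.}
\end{equation}

For $x\in\R^\Omega$, let
$$
\Psi(x)=\frac1D\sum_P|x\one_P|_2,\mbox{ \ and hence \ }\Psi(x)\leq|x|_1.
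$$
We consider the cubes $K_P=\{x\in\R^\Omega:\,|x|\leq\one_P\}$ and the convex body
$$
K_0=\{x\in\R^\Omega:\,\Psi(x)\leq m\mbox{ and }|x|_\infty\leq m^{-4}\}.
$$
Let $K$ be the convex hull of $K_0$ and all the $K_P$. This is an unconditional convex body, and we let $X$ be the space with unit ball $K$.

\begin{lemma}
\label{smallprojection}
We have $\lambda(X^*)\leq m$.
\end{lemma}
\proof As $\Psi\leq m$ on $K_0$ and on each $K_P$, we have $\Psi(x)\leq m\|x\|$. If $\xi_P$ is a uniform random vertex of $K_P$, then
$$
x=\frac1D\sum_P\mathbb{E}\,\langle\xi_P,x\rangle\xi_P\mbox{ \ and \ }
\frac1D\sum_P\mathbb{E}\,|\langle\xi_P,x\rangle|\leq\Psi(x)\leq m\|x\|.
$$
This is an $m$-factorization of $X$.
\proofbox

The purpose of $K_0$ is to supply test vectors, and we use three kinds of them.

\begin{lemma}
\label{tests}
Let $(y_j,\varphi_j)$ be an $Lm$-factorization of $X$ for some $L>0$, and let $\tau_j$ be the sum of the $m^3$ largest among the numbers $|\varphi_j(a)|$, $a\in\Omega$.
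\begin{description}
\item[(i)] $\sum_j|\varphi_j|_2\leq 2Ln/\sqrt{m}$.
\item[(ii)] $\sum_j\tau_j\leq4Ln$.
\item[(iii)] If $A_H\subset H$ for each layer $H$, and $\sum_H|A_H|\leq q^4n$, then
$$
\sum_H\sum_j|\varphi_j\one_{A_H}|_2\leq \frac{6Ln}q.
$$
\end{description}
\end{lemma}
\proof Since $K_0\subset K$, Lemma~\ref{Khintchine} yields that any $A\subset\Omega$ satisfies
\begin{equation}
\label{settest}
\sum_j|\varphi_j\one_A|_2\leq2L\max\{\Psi(\one_A),m^5\}.
\end{equation}
For (i), we take $A=\Omega$, where $\Psi(\one_\Omega)=n/\sqrt{m}\geq m^5$.

For (ii), let $A$ be a uniform random subset of $\Omega$ of size $m^5$. Then the right hand side of \eqref{settest} is $2Lm^5$. Let $S_j$ be a set of $m^3$ points realizing $\tau_j$. For each $a\in S_j$, the probability that $A\cap S_j=\{a\}$ is at least
$$
\frac{m^5}n\left(1-\frac{m^8}n\right)\geq\frac{m^5}{2n}.
$$
These events are disjoint, thus $\mathbb{E}|\varphi_j\one_A|_2\geq m^5\tau_j/(2n)$, and (ii) follows.

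For (iii), let $H$ be a layer of direction $k$. Each line of direction $k$ meets $H$ in one point. In any other direction, $H$ is the union of $n/m^2$ lines. The Cauchy-Schwarz inequality gives
$$
\Psi(\one_{A_H})\leq\frac{|A_H|}D+\frac{\sqrt{n|A_H|}}m.
$$
Summing over the $Dm$ layers and using the Cauchy-Schwarz inequality again, we obtain
$$
\sum_H\max\{\Psi(\one_{A_H}),m^5\}\leq\frac{q^4n}D+n\sqrt{\frac{q^4D}m}+Dm^6\leq\frac{3n}q.
$$
Now \eqref{settest} implies (iii).
\proofbox

\section{Proof of Theorem~\ref{lower}}
\label{seclower}

Let $X$ be the space of Section~\ref{secgrid}, and let $E=X^*$. By Lemma~\ref{smallprojection}, it is enough to show that if $(y_j,\varphi_j)$ is an $Lm$-factorization of $X$ of length $n$, then $L\geq q/21$.

As $y_j\in K$, we can write
$$
y_j=w_j+\sum_P\alpha_{jP}v_{jP}
$$
where $|w_j|_\infty\leq m^{-4}$, $v_{jP}\in K_P$, $\alpha_{jP}\geq0$ and $\sum_P\alpha_{jP}\leq1$. The coordinate vectors lie in $K$, and hence $\sum_j|\varphi_j(b)|\leq Lm$ for $b\in\Omega$. Therefore, the identity $\sum_jy_j(a)\varphi_j(b)=\delta_{ab}$ implies
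\begin{equation}
\label{almostidentity}
\left|\delta_{ab}-\sum_j\sum_{P'\ni a}\alpha_{jP'}v_{jP'}(a)\varphi_j(b)\right|\leq\frac{L}{m^3}
\mbox{ \ for $a,b\in\Omega$.}
\end{equation}
To each line $P$, we assign the $m\times m$ matrix
$$
M_P(a,b)=\sum_j\alpha_{jP}v_{jP}(a)\varphi_j(b),\qquad a,b\in P.
$$
The case $a=b$ of \eqref{almostidentity} gives
\begin{equation}
\label{tracelow}
\sum_P{\rm tr}\,M_P\geq n-\frac{Ln}{m^3}\geq n-\frac{Ln}q.
\end{equation}
We bound the same sum from above in four steps. The underlying principle is the familiar one that a matrix close to the identity has large rank (see Alon \cite{Alo09}).\\

\noindent{\bf Step 1} {\it The entries of the matrices $M_P$ satisfy}
\begin{equation}
\label{entries}
\sum_P\sum_{a,b\in P}|M_P(a,b)|\leq9Ln.
\end{equation}

By Lemma~\ref{tests} (ii), the diagonal entries contribute at most
$$
\sum_j\sum_P\alpha_{jP}|\varphi_j\one_P|_1\leq\sum_j\tau_j\leq4Ln.
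$$
If $a\neq b$ lie on $P$, then $P$ is the only line through both, and \eqref{almostidentity} yields
\begin{equation}
\label{offdiagonal}
|M_P(a,b)|\leq\frac{L}{m^3}+\sum_j\ \sum_{P':\,a\in P',\,b\notin P'}\alpha_{jP'}|\varphi_j(b)|.
\end{equation}
We sum \eqref{offdiagonal} over the fewer than $nDm$ ordered pairs of distinct collinear points. The first term contributes at most $Ln$. In the second term, fix $j$ and $P'$. At most $m^2D\leq m^3$ points $b$ occur, and by \eqref{notriangle}, each occurs with only one $a$. Thus the second term contributes at most $\sum_j\sum_{P'}\alpha_{jP'}\tau_j\leq4Ln$, proving \eqref{entries}.\\

\noindent{\bf Step 2} {\it We select at most $q^4n$ exceptional incidences.}

Let $\Pi_P$ be the orthogonal projection of $\R^P$ onto the span of those $v_{jP}$ for which $\alpha_{jP}>q^{-2}$. For each $j$, there are at most $q^2$ lines with $\alpha_{jP}>q^{-2}$. Since the factorization has length $n$, we deduce that
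$$
\sum_P{\rm tr}\,\Pi_P\leq q^2n.
$$
This is the only place where the length is used. We call a pair $(a,P)$ with $a\in P$ {\it exceptional} if $\Pi_P(a,a)>q^{-2}$, and hence there are at most $q^4n$ exceptional pairs. Let $R_P$ be the coordinate projection of $\R^P$ that keeps the coordinates $a$ for which $(a,P)$ is not exceptional.\\

\noindent{\bf Step 3} {\it The non-exceptional pairs satisfy}
\begin{equation}
\label{ordinary}
\sum_P{\rm tr}(R_PM_P)\leq\frac{14Ln}q.
\end{equation}

Setting $u_{jP}=R_P(v_{jP}-\Pi_Pv_{jP})$, which we extend by zero to $\Omega$, we have
\begin{equation}
\label{split}
\sum_P{\rm tr}(R_PM_P)=\sum_P{\rm tr}(R_P\Pi_PM_P)+\sum_j\left\langle\sum_P\alpha_{jP}u_{jP},\varphi_j\right\rangle.
\end{equation}
Row $a$ of the orthogonal projection $\Pi_P$ has Euclidean length $\sqrt{\Pi_P(a,a)}$. Thus every row of $R_P\Pi_P$ has length at most $1/q$. In particular, all of its entries are at most $1/q$ in absolute value, and the first sum on the right of \eqref{split} is at most $9Ln/q$ by \eqref{entries}.

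For the second sum, $|v_{jP}|_\infty\leq1$ and the same bound on the rows give
$$
|u_{jP}|_2\leq\sqrt{m}\mbox{ \ and \ }|u_{jP}|_\infty\leq1+\frac{\sqrt m}q\leq\frac{2\sqrt m}q.
$$
Different lines share at most one point, so $|\langle u_{jP},u_{jP'}\rangle|\leq4m/q^2$ for $P\neq P'$. In addition, $u_{jP}=0$ whenever $\alpha_{jP}>q^{-2}$. It follows that
$$
\left|\sum_P\alpha_{jP}u_{jP}\right|_2^2\leq
\frac{m}{q^2}\sum_P\alpha_{jP}+\frac{4m}{q^2}\sum_{P\neq P'}\alpha_{jP}\alpha_{jP'}\leq\frac{5m}{q^2}.
$$
By Lemma~\ref{tests} (i), the second sum in \eqref{split} is at most $2\sqrt5\,Ln/q\leq5Ln/q$, proving \eqref{ordinary}.\\

\noindent{\bf Step 4} {\it The exceptional pairs satisfy}
\begin{equation}
\label{exceptional}
\sum_{(a,P)\ {\rm exceptional}}M_P(a,a)\leq\frac{6Ln}q.
\end{equation}

If $H$ is a layer of direction $k$ and $a\in H$, then we write $P(a,H)$ for the line of direction $k$ through $a$. Let $A_H$ be the set of $a\in H$ such that $(a,P(a,H))$ is exceptional. Each exceptional pair arises from exactly one layer, and hence $\sum_H|A_H|\leq q^4n$. For fixed $H$, the lines $P(a,H)$ are distinct; therefore,
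$$
\sum_{a\in A_H}\alpha_{jP(a,H)}|\varphi_j(a)|\leq|\varphi_j\one_{A_H}|_\infty\leq|\varphi_j\one_{A_H}|_2.
$$
Summing over $j$ and $H$, we obtain \eqref{exceptional} from Lemma~\ref{tests} (iii).\\

Combining \eqref{tracelow}, \eqref{ordinary} and \eqref{exceptional} gives $n\leq21Ln/q$. Consequently, $d(E,\ell_\infty^n)\geq qm/21=q^{12}/21$.
\proofbox

\section{Rounding a partition of unity}
\label{secpartition}

The following combinatorial statement is the main tool for Theorem~\ref{upper}. Its constant does not depend on the size of the ground set.

\begin{prop}
\label{rounding}
Let $\mathcal{A}$ be a family of subsets of a finite set $I$ that is closed under taking subsets. Let $p_1,\ldots,p_N:I\to[0,1]$ have their supports in $\mathcal{A}$, and assume that $\sum_jp_j=1$ on $I$ and
$$
\sum_j|p_j\one_S|_2\leq\Theta\mbox{ \ for every $S\in\mathcal{A}$.}
$$
Then there exists a partition $\mathcal{P}\subset\mathcal{A}$ of $I$ such that
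$$
\sum_{P\in\mathcal{P}}|x\one_P|_2\leq12\sqrt{\Theta}\,\sum_j|p_jx|_2\mbox{ \ for all $x\in\R^I$.}
$$
\end{prop}
\proof Let $Q_j$ be the support of $p_j$. These sets cover $I$, so $\mathcal{A}$ contains all singletons. We construct the parts one after the other.

Suppose that the set $R$ of points not yet covered is non-empty. We choose $S\in\mathcal{A}$ with $S\subset R$ of maximal size $s$, and set
$$
\sigma=\left(\frac{s}{4\Theta}\right)^2.
$$
We now delete points from $S$ one at a time. At any moment, we call $j$ {\it thin} if $Q_j$ contains fewer than $\sigma$ of the surviving points of $S$. As long as some surviving point $i$ satisfies $\sum_{j\ {\rm thin}}p_j(i)>\frac12$, we delete such a point.

Once $j$ is thin, fewer than $\sigma$ further points of $Q_j$ can be deleted. By the Cauchy-Schwarz inequality, the total contribution of $j$ to the sums that caused deletions is at most $\sqrt{\sigma}\,|p_j\one_S|_2$. Hence at most $2\sqrt\sigma\,\Theta=s/2$ points are deleted. The surviving set $P$ is non-empty, and we take it as the next part, recording $s(P)=s$. The deleted points stay uncovered.

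We say that $j$ is {\it attached} to this part $P$ if $|Q_j\cap P|\geq\max\{1,\sigma\}$. By the stopping rule,
\begin{equation}
\label{half}
\sum_{j\ {\rm attached\ to}\ P}p_j(i)\geq\frac12\mbox{ \ for every $i\in P$.}
\end{equation}

When the partition is complete, we claim that each $j$ is attached to at most $32\Theta$ parts. For an integer $k\geq0$, consider the parts with $2^k\leq s(P)<2^{k+1}$, if there are any. They all lie in the set $R$ that was uncovered when the first of them was chosen. As $Q_j\cap R\in\mathcal{A}$, the maximality in that choice gives $|Q_j\cap R|<2^{k+1}$. Thus $j$ is attached to at most
$$
\frac{2^{k+1}}{\max\{1,4^k/(16\Theta^2)\}}=\min\left\{2^{k+1},\frac{32\Theta^2}{2^k}\right\}
$$
of these parts. The terms with $2^k\leq4\Theta$ add up to at most $16\Theta$, and so do the terms with $2^k>4\Theta$. This proves the claim.

Given $x\in\R^I$, let $u$ equal $x/|x\one_P|_2$ on each part $P$ with $x\one_P\neq0$, and zero elsewhere. If $U_j$ is the union of the parts to which $j$ is attached, then $|u\one_{U_j}|_2^2\leq32\Theta$. Since $xu\geq0$, it follows from \eqref{half} that
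$$
\sum_{P\in\mathcal{P}}|x\one_P|_2=\langle x,u\rangle\leq2\sum_j\langle p_jx,u\one_{U_j}\rangle
\leq2\sqrt{32\Theta}\,\sum_j|p_jx|_2,
$$
where $2\sqrt{32}<12$.
\proofbox

\section{Proof of Theorem~\ref{upper}}
\label{secupper}

Let $X=E^*$. After a diagonal transformation, the basis vectors of $X$ have norm $1$. We choose a $\sqrt2\lambda$-factorization $(y_j,\varphi_j)$ of $X$, and hence Lemma~\ref{Khintchine} gives
\begin{equation}
\label{squarefunction}
\sum_j|\varphi_jx|_2\leq2\lambda\|x\|.
\end{equation}
For each coordinate $i$, we have
$$
|y_j(i)|\leq1,\qquad\sum_j|\varphi_j(i)|\leq2\lambda,\qquad\sum_j|y_j(i)\varphi_j(i)|\geq1.
$$
Let $r=\lceil\log_2(4\lambda)\rceil\leq\log_2(8\lambda)$. The terms with $|y_j(i)|\leq2^{-r}$ contribute at most $\frac12$ to the last sum. Thus for some $k\in\{1,\ldots,r\}$, the terms with $2^{-k}<|y_j(i)|\leq2^{1-k}$ contribute at least $\frac1{2r}$. We can therefore split the coordinates into sets $I_1,\ldots,I_r$ in a way that
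$$
\beta(i):=\sum_{j:\,|y_j(i)|>2^{-k}}|\varphi_j(i)|\geq\frac{2^k}{4r}\mbox{ \ for $i\in I_k$.}
$$

For fixed $k$, let $\mathcal{A}=\{S\subset I_k:\,\|\one_S\|\leq2^k\}$. For $i\in I_k$, let $p_j(i)=|\varphi_j(i)|/\beta(i)$ if $|y_j(i)|>2^{-k}$, and let $p_j(i)=0$ otherwise. By unconditionality, $\mathcal{A}$ is closed under taking subsets and contains the support of each $p_j$. In addition, $\sum_jp_j=1$ and $p_j\leq4r2^{-k}|\varphi_j|$ on $I_k$. According to \eqref{squarefunction}, Proposition~\ref{rounding} applies with $\Theta=8r\lambda$. It provides a partition $\mathcal{P}_k\subset\mathcal{A}$ of $I_k$ such that
$$
2^k\sum_{P\in\mathcal{P}_k}|x\one_P|_2\leq48r\sqrt{8r\lambda}\,\sum_j|\varphi_jx\one_{I_k}|_2.
$$
We sum over $k$, using $\sum_k|z\one_{I_k}|_2\leq\sqrt{r}\,|z|_2$ and \eqref{squarefunction}, and obtain
\begin{equation}
\label{blocks}
\sum_{k=1}^r2^k\sum_{P\in\mathcal{P}_k}|x\one_P|_2\leq192\sqrt2\,r^2\lambda^{\frac32}\|x\|.
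\end{equation}

It remains to put a flat orthogonal matrix on each part, a standard device for estimating distances between unconditional spaces ({\it cf.} Lindenstrauss, Szankowski \cite{LiS86} and Tomczak-Jaegermann \cite{Tom89}). The $s\times s$ matrix $W_s$ with entries
$$
W_s(a,b)=\frac1{\sqrt s}\left(\cos\frac{2\pi ab}s+\sin\frac{2\pi ab}s\right)
$$
is orthogonal, and its entries are at most $\sqrt{2/s}$ in absolute value. Let $T$ be the block diagonal map that acts on $\R^P$ as $2^{-k}\sqrt{|P|/2}\;W_{|P|}$ for $P\in\mathcal{P}_k$. Each column of this block is dominated by $2^{-k}\one_P$, and hence $\|T:\ell_1^n\to X\|\leq1$. On the other hand,
$$
|T^{-1}(x\one_P)|_1\leq\sqrt{|P|}\;|T^{-1}(x\one_P)|_2=\sqrt2\cdot2^k|x\one_P|_2.
$$
We conclude from \eqref{blocks} that $d(E,\ell_\infty^n)=d(X,\ell_1^n)\leq384\,r^2\lambda^{\frac32}$.
\proofbox

\section{Proof of Corollary~\ref{reflections}}
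\label{secreflections}

Replacing a norm by a $C$-equivalent one changes both $\lambda(E)$ and $d(E,\ell_\infty^n)$ by a factor of at most $C$. If all coordinate projections of some basis have norm at most $C$, then taking the maximum over all sign changes gives a $2C$-equivalent unconditional norm. Therefore, Corollary~\ref{reflections} follows from Theorem~\ref{upper} and the next statement.

\begin{lemma}
\label{goodbasis}
If a norm on $\R^n$ is invariant under $n$ independent linear reflections, then there is a basis whose coordinate projections have norms bounded by an absolute constant.
\end{lemma}
\proof We choose an invariant scalar product, so that the reflections are orthogonal, and let $G$ be the closure of the group they generate. Then $\R^n$ is an orthogonal sum of subspaces $F_1,\ldots,F_l$, and $G=G_1\times\ldots\times G_l$, where $G_i$ acts irreducibly on $F_i$ and is either a finite reflection group or the full orthogonal group of $F_i$ (see Barthe, Fradelizi \cite{BaF13}, or Section~7 of B\"or\"oczky, De \cite{BoD21}).

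Let $\mathcal{G}_i$ be the convex hull of $G_i$ in the space of operators on $F_i$. It contains the average of $G_i$, which is $0$. It is sufficient to find a basis of each $F_i$ whose coordinate projections lie in $C(\mathcal{G}_i-\mathcal{G}_i)$ for an absolute constant $C$. Indeed, ${\rm conv}\,G=\mathcal{G}_1\times\ldots\times\mathcal{G}_l$ consists of contractions, so the coordinate projections of the union of these bases have norm at most $2C$.

Let $d=\dim F_i$. By the classification of finite reflection groups (see Humphreys \cite{Hum90}), one of the following cases holds.\\

\noindent{\bf Case 1:} $d\leq8$.\\
An operator commuting with $G_i$ has a root as an eigenvector, and hence is scalar by irreducibility. Thus the Schur orthogonality relations give $R=d\int_{G_i}{\rm tr}(Rg^{-1})\,g\,dg$ for every operator $R$ on $F_i$, where $dg$ is the Haar probability measure. For an orthogonal projection $R$, we have $|{\rm tr}(Rg^{-1})|\leq d$. Therefore, any orthonormal basis works with $C=64$.\\

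\noindent{\bf Case 2:} $d\geq9$, and $G_i$ is $O(d)$, or of type $B_d$ or $D_d$.\\
In a suitable basis, $G_i$ contains all changes of an even number of signs. A coordinate projection that annihilates at least two coordinates is an average of such maps, and any coordinate projection is the sum of two projections of this kind. Thus $C=2$ works.\\

\noindent{\bf Case 3:} $d\geq9$, and $G_i$ is of type $A_d$.\\
Here $G_i$ permutes the coordinates of $F=\{x\in\R^{\{0,\ldots,d\}}:\,\sum_ax(a)=0\}$. Let $2^{t+1}\leq d+2<2^{t+2}$. We split $\{0,\ldots,d\}$ into blocks $S_0=\{0\},S_1,\ldots,S_t$, where $|S_k|=2^k$ for $k<t$, and hence $2^t\leq|S_t|<3\cdot2^t$. Writing $\mu_k(x)$ for the mean of $x$ on $S_k$, we define $J:F\to\R^{\{1,\ldots,d\}}$ by
$$
Jx=x-\mu_k(x)+\mu_{k-1}(x)\mbox{ \ on $S_k$, \ $k=1,\ldots,t$.}
$$
From $z=Jx$, we recover $x-\mu_k(x)=z-\mu_k(z)$ on $S_k$ for $k\geq1$, and the means
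$$
\mu_{k}(x)=\mu_{k+1}(z)\mbox{ \ for $k<t$, \ and \ }\mu_t(x)=-\frac1{|S_t|}\sum_{k<t}2^k\mu_k(x).
$$
As the block sizes grow geometrically, these formulas show that $J$ and $J^{-1}$ are bounded by an absolute constant in both the $\ell_1$ and the $\ell_\infty$ norm.

We take the preimage of the standard basis under $J$. Let $R$ be one of its coordinate projections, extended by zero on the constant vectors. Then $R$ is a $(d+1)\times(d+1)$ matrix with zero row and column sums, and the $\ell_1$ norms of its rows and columns are at most an absolute constant $C$. The entrywise positive and negative parts $R^+$ and $R^-$ have the same row sums and the same column sums. Hence there is a non-negative matrix $Z$ such that both $(R^++Z)/C$ and $(R^-+Z)/C$ are doubly stochastic. By Birkhoff's theorem, both are convex combinations of permutation matrices, and the restriction of $R$ to $F$ lies in $C(\mathcal{G}_i-\mathcal{G}_i)$.
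\proofbox

\begin{thebibliography}{99}

\bibitem{Alo09}
N. Alon: Perturbed identity matrices have high rank: proof and applications. Combin. Probab. Comput., 18 (2009), 3-15.

\bibitem{BaF13}
F. Barthe, M. Fradelizi: The volume product of convex bodies with many hyperplane symmetries. Amer. J. Math., 135 (2013), 311-347.

\bibitem{BoD21}
K.J. B\"or\"oczky, A. De: Stability of the Logarithmic Brunn-Minkowski inequality in the case of many hyperplane symmetries. arXiv preprint, 2021.

\bibitem{Goo50}
D.B. Goodner: Projections in normed linear spaces. Trans. Amer. Math. Soc., 69 (1950), 89-108.

\bibitem{Hum90}
J.E. Humphreys: Reflection groups and Coxeter groups. Cambridge University Press, 1990.

\bibitem{KaS71}
M.I. Kadec, M.G. Snobar: Certain functionals on the Minkowski compactum. Mat. Zametki, 10 (1971), 453-457.

\bibitem{Kel52}
J.L. Kelley: Banach spaces with the extension property. Trans. Amer. Math. Soc., 72 (1952), 323-326.

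\bibitem{LiP68}
J. Lindenstrauss, A. Pe{\l}czy\'nski: Absolutely summing operators in $\mathcal{L}_p$-spaces and their applications. Studia Math., 29 (1968), 275-326.

\bibitem{LiS86}
J. Lindenstrauss, A. Szankowski: On the Banach-Mazur distance between spaces having an unconditional basis. In: Aspects of positivity in functional analysis, North-Holland, 1986, 119-136.

\bibitem{Nac50}
L. Nachbin: A theorem of the Hahn-Banach type for linear transformations. Trans. Amer. Math. Soc., 68 (1950), 28-46.

\bibitem{Sch78}
C. Sch\"utt: The projection constant of finite-dimensional spaces whose unconditional basis constant is 1. Israel J. Math., 30 (1978), 207-212.

\bibitem{Sza76}
S.J. Szarek: On the best constants in the Khinchin inequality. Studia Math., 58 (1976), 197-208.

\bibitem{Sza90}
S.J. Szarek: Spaces with large distance to $\ell_\infty^n$ and random matrices. Amer. J. Math., 112 (1990), 899-942.

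\bibitem{Tik19}
K. Tikhomirov: On the Banach-Mazur distance to the cross-polytope. Adv. Math., 345 (2019), 598-617.

\bibitem{Tom89}
N. Tomczak-Jaegermann: Banach-Mazur distances and finite-dimensional operator ideals. Longman, 1989.

\bibitem{Zip81}
M. Zippin: The finite-dimensional $P_\lambda$ spaces with small $\lambda$. Israel J. Math., 39 (1981), 359-364.

\end{thebibliography}

\end{document}
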